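# Three point functions for GKP strings of finite spin from integrability

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the semi-classical three point function of three Gubser–Klebanov–Polyakov (GKP) strings in $AdS_3$ with finite and unequal spins $S_i/\sqrt\lambda$, removing the large spin limit of Kazama and Komatsu. The result holds whenever each twist is smaller than the sum of the other two. We construct the three-pronged saddle with its folds and show that on each fold the Lax pair reduces to a self-adjoint Schrödinger equation. This lets us derive the analytic properties of the Wronskians, including a zero due to a bound state. The structure constant is a single explicit integral. For short strings it reproduces the flat space amplitude of three leading Regge states. For long strings it corrects the earlier result at leading order in the spins, and agrees with the gauge theory formula and with the null hexagon dictionary.

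## 1 Introduction

The folded spinning string of [1] is dual to the twist-two operators of $\mathcal N=4$ super Yang–Mills theory. Its energy is known for every $S/\sqrt\lambda$, and it interpolates between a Regge trajectory of flat space and the logarithmic regime of the gauge theory. In this article we obtain the corresponding interpolation for the coupling of three such strings.

Classical integrability was first applied to three heavy strings in [2,3], using methods developed for null polygons [4]. Kazama and Komatsu [5] then showed how to include the vertex operators through wave functions, and gave a formula for three GKP strings in the large spin limit. Their method was extended to strings with charges on the sphere in [6,7]. The outcome is a general dilogarithm formula in $AdS_3\times S^3$. There the saddle is not constructed, and the zeros and poles of the Wronskians are assigned by consistency arguments. The assignment of [6] was in fact revised in [7].

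More recent progress, both classical [8,9] and at finite coupling [10,11], concerns correlators with at most one spinning operator. For three twist-two operators there are the Born approximation [12] and a proposed relation to the null hexagon Wilson loop at large spin [13]. To our knowledge, no strong coupling result for three GKP strings of finite spin has been available.

The obstacle is the fold. There the Pohlmeyer field is singular, and the large spin treatment of [3,5] leaves this singularity out. Two observations turn it into a tool.

The first is that the three-pronged string can be taken to be folded everywhere. Half of it is a disc bounded by three null curves. On this disc the field equation obeys a maximum principle, which gives existence and uniqueness.

The second is that along a fold the auxiliary linear problem is a Schrödinger equation with a real potential. The relation between null curves in $AdS_3$ and Schrödinger operators is known; see [14]. Here it identifies the Wronskians with Jost functions, whose zeros are eigenvalues and can be counted.

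We write
$$h_i=\tfrac12(\Delta_i+S_i),\qquad \bar h_i=\tfrac12(\Delta_i-S_i),\qquad T=\frac{\sqrt\lambda}{2\pi},$$
order the spins as $S_1\le S_2\le S_3$, and assume
$$\bar h_3<\bar h_1+\bar h_2 .\tag{1.1}$$
This is the sub-extremal region. It contains all triples with $S_3\le S_1+S_2$. As in [5], the operators lie in one plane and spin in it with the same orientation. The final result is (4.9).

Our physical assumptions are those of [5]. The strings sit at a point of $S^5$, the vertex operators are represented by semi-classical wave functions, and the correlator is given by a saddle. We derive the existence of our saddle and its value. We do not prove that it dominates all complex saddles, but we test this at both ends of the range of spins.

Section 2 describes a single string and its linear problem. Section 3 constructs the saddle and determines the Wronskians. Section 4 assembles the three point function, and section 5 examines its limits. Section 6 contains a discussion, and two appendices supply the analytic details.

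## 2 The GKP string and its linear problem

### 2.1 The reference solution

We describe the string by a matrix $\mathbb X$ of unit determinant. Let $w=\tau+i\sigma$ be a conformal coordinate in which the Hopf differential is constant. With a suitable scale, the induced metric is $e^{-2u}|dw|^2$ and
$$\nabla^2u=2\sinh 2u .\tag{2.1}$$
The Euclidean GKP solution is
$$\mathbb X^{\rm ref}=\begin{pmatrix}e^{-\kappa\tau}\cosh\rho&e^{\omega\tau}\sinh\rho\\ e^{-\omega\tau}\sinh\rho&e^{\kappa\tau}\cosh\rho\end{pmatrix},\qquad \omega=e^{b},\quad\kappa=e^{-b},\quad b>0,\tag{2.2}$$
with $\rho_\sigma^2=\kappa^2\cosh^2\rho-\omega^2\sinh^2\rho=e^{-2u}$. It follows that
$$u_\sigma^2=4(\sinh^2u-E_b),\qquad E_b\equiv\sinh^2b .$$
The closed string covers twice a strip $0\le\sigma\le L$, whose edges are the folds. Near an edge $u\simeq-\log\sigma$.

The charges are $\Delta=2T\kappa\int_0^L\cosh^2\rho\,d\sigma$ and $S=2T\omega\int_0^L\sinh^2\rho\,d\sigma$. Equivalently,
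$$h=\frac{T}{2\sinh b}\int_0^L(1-e^{-2u})\,d\sigma,\qquad \bar h=\frac{T}{2\cosh b}\int_0^L(1+e^{-2u})\,d\sigma .\tag{2.3}$$
In particular $TL=h\sinh b+\bar h\cosh b$. As $S$ increases from $0$ to $\infty$, so do $L$ and $\bar h$, while $E_b$ decreases from $\infty$ to $0$ (Appendix B).

### 2.2 The linear problem on a fold

Equation (2.1) is the flatness condition for $d\psi=(\mathcal A_\tau d\tau+\mathcal A_\sigma d\sigma)\psi$, where
$$2\mathcal A_\tau=\begin{pmatrix}\beta e^{-u}&e^u-u_\sigma+\alpha e^{-u}\\ e^u+u_\sigma+\alpha e^{-u}&-\beta e^{-u}\end{pmatrix},\quad
2\mathcal A_\sigma=\begin{pmatrix}\alpha e^{-u}-e^u&u_\tau-\beta e^{-u}\\ -u_\tau-\beta e^{-u}&e^u-\alpha e^{-u}\end{pmatrix}\tag{2.4}$$
and $\alpha^2+\beta^2=1$. This is a gauge transform of the Pohlmeyer connection, with spectral parameter $\xi=e^\theta$ and
$$E=\sinh^2\theta,\qquad \alpha=-1-2E,\qquad \beta=i\sinh2\theta=2i\sqrt{E(1+E)} .$$

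The product $\langle\psi,\hat\psi\rangle=\psi_2\hat\psi_1-\psi_1\hat\psi_2$ of two solutions is constant. Take unit-normalized bases $\psi^L_a$ at $E=0$ and $\psi^R_{\dot a}$ at $E=-1$, and set
$$\mathbb X_{a\dot a}=\langle\psi^L_a,\psi^R_{\dot a}\rangle .\tag{2.5}$$
Differentiation gives $\nabla^2\mathbb X=2e^{-2u}\mathbb X$ and $-\det d\mathbb X=e^{-2u}|dw|^2$. These are the equation of motion and the Virasoro conditions.

Suppose now that near an edge
$$u=-\log\sigma+\sigma^2\varphi(\tau,\sigma),\qquad\varphi\ \text{smooth and even in }\sigma .\tag{2.6}$$
In terms of $\chi=(\sigma^{1/2}\psi_1,\sigma^{-1/2}\psi_2)$, the connection is smooth at $\sigma=0$ and invariant under $(\sigma,\beta)\to(-\sigma,-\beta)$. Hence $\mathbb X$ is even in $\sigma$ and continues smoothly to the mirror half of the worldsheet. On the edge itself $\chi_2=\partial_\tau\chi_1$, and
$$-\partial_\tau^2\chi_1+U(\tau)\chi_1=E\chi_1,\qquad U=\tfrac12\big(3\varphi(\tau,0)-1\big).\tag{2.7}$$
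This equation does not depend on the sign of $\beta$. For the reference solution, $U=E_b$.

### 2.3 The quasi-momentum

Put $\Lambda=\sqrt{E_b-E}$ with ${\rm Re}\,\Lambda\ge0$. Near the far edge of the strip we use the chart
$$(\tau,\sigma)\to(-\tau,L-\sigma),\qquad\psi\to-J\psi,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\tag{2.8}$$
which preserves the form of (2.4). Consider the solution with $\chi_1=e^{\Lambda\tau}$ on the near edge. Appendix B shows that on the far edge, in that edge's own chart, it has $\chi_1=-e^{-ip/2}e^{-\Lambda\tau}$, where
$$p(E)=\sqrt{E(1+E)}\;q(E),\qquad q(E)=\int_0^\infty\frac{2\Lambda\,dy}{(y^2+\Lambda^2)\sqrt{(E_b+y^2)(1+E_b+y^2)}} .\tag{2.9}$$
This is the elliptic quasi-momentum of the GKP string; compare [15]. It satisfies
$$\frac{dp}{dE}=\frac{(h/T)\sqrt{E_b}+LE}{\Lambda\sqrt{E(1+E)}},\qquad q(0)=\frac{2h}{T},\qquad q(-1)=\frac{2\bar h}{T}.\tag{2.10}$$
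On $[0,E_b]$ the function $p$ rises from $0$ to $\pi$. On the cut $E>E_b$ we have $p(E\pm i0)=\pi\pm i\gamma$, where $\gamma>0$ and $\gamma\sim2L\sqrt E$ at large $E$.

For three strings we denote the thresholds by $E_1\ge E_2\ge E_3$. Appendix B also shows that, for $E\le E_3$, we have $0<q_1\le q_2\le q_3$. Moreover $(q_1+q_2)/q_3$ decreases with $E$ from the value $(L_1+L_2)/L_3$ at $-\infty$, strictly unless all spins are equal. Thus (1.1) implies
$$d_{ij}\equiv\tfrac12(L_i+L_j-L_k)>0\qquad\text{for }\{i,j,k\}=\{1,2,3\}.\tag{2.11}$$

## 3 The three-pronged saddle and its Wronskians

### 3.1 Construction of the saddle

Take three strips $\mathbb R\times[0,d_{i,i+1}]$, with indices understood mod 3. Glue the half $\tau\le0$ of the top side of strip $(i,i+1)$ to the half $\tau\ge0$ of the top side of strip $(i-1,i)$, using (2.8) with $L=L_i$.

The result is a Y-shaped flat surface $D$. It has three legs of widths $L_i$ and a cone point $o$ of angle $3\pi$. Its edge $(ij)$, $j=i+1$, runs from leg $i$ at $\tau=-\infty$ to leg $j$ at $\tau=+\infty$. The double of $D$ is the three-punctured sphere, and $o$ is a simple zero of the Hopf differential.

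Let $r$ be the distance from $o$. Appendix A proves the following.

*There is a unique real solution of (2.1) on $D$ such that $u-\frac13\log r$ is smooth at $o$ in the coordinate $w^{2/3}$, $u+\log\sigma$ is bounded near the edges, and $u$ is bounded elsewhere. It has the form (2.6). In leg $i$ it approaches the $i$-th GKP profile at the rate $e^{-2|\tau|}$, together with $\varphi$ and its derivatives.*

The connection has trivial holonomy around $o$. On a small clockwise circle, the terms $e^{\pm u}$ contribute $O(r^{2/3})$ and the derivative terms give $e^{-\pi J/2}=-J$. This cancels the transition factor $(-J)^3=J$. The radial component is integrable, so the limit $r\to0$ is legitimate.

Consequently (2.5) defines a single-valued solution, bounded and hence smooth at $o$. Its reflection across the edges is the three-pronged folded string.

### 3.2 Functional relations

On edge $(ij)$, the potential $U_{ij}$ tends exponentially to $E_i$ and $E_j$ at the two ends. Let $f_i\sim e^{\Lambda_i\tau}$ at $-\infty$ and $g_j\sim e^{-\Lambda_j\tau}$ at $+\infty$ be the Jost solutions, and define $W_{ij}=f_i'g_j-f_ig_j'$. We use these standard facts about steplike potentials [16]:

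- $W_{ij}$ is analytic off $[\min(E_i,E_j),\infty)$ and continuous up to this cut.
- Its zeros off the cut are the eigenvalues of (2.7), and they are real and simple.
- It has no zero on the open cut, by conservation of flux.
- At large $|E|$, uniformly in the phase,
$$\frac{W_{ij}}{2\sqrt{-E}}=1+\frac{I_{ij}+o(1)}{2\sqrt{-E}},\qquad I_{ij}=\int_{-\infty}^0(U_{ij}-E_i)\,d\tau+\int_0^\infty(U_{ij}-E_j)\,d\tau .\tag{3.1}$$

Let $s_i$ be the solution on $D$ that restricts to $f_i$ on edge $(i,i+1)$. Transport across leg $i$ converges to that of the reference solution. Therefore $s_i$ restricts to $-e^{-ip_i/2}g_i$ on edge $(i-1,i)$, and
$$\langle s_i,s_{i+1}\rangle=-e^{-ip_{i+1}/2}\,W_{i,i+1}.\tag{3.2}$$

For $E>E_1$, let a tilde denote the flip $\Lambda_1\to-\Lambda_1$, $p_1\to2\pi-p_1$ to the other side of the cut. Then $\langle s_1,\tilde s_1\rangle=2\Lambda_1$, and the Schouten identity for $s_1,\tilde s_1,s_2,s_3$ reads
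$$e^{ip_1/2}W_{12}W_{3\tilde1}+e^{-ip_1/2}W_{31}W_{\tilde12}=-2\Lambda_1e^{i(p_2-p_3)/2}W_{23}.$$
Reversing the sign of $\beta$ reverses every $p_i$ but leaves the $W$'s unchanged, which gives a second equation. Define
$$P_0=\tfrac12(p_1+p_2+p_3),\qquad P_k=P_0-p_k .$$
Solving the two equations, we get
$$\frac{W_{12}W_{3\tilde1}}{2\Lambda_1W_{23}}=-\frac{\sin P_3}{\sin p_1},\qquad\frac{W_{31}W_{\tilde12}}{2\Lambda_1W_{23}}=-\frac{\sin P_2}{\sin p_1}.\tag{3.3}$$
The cyclic images of these relations hold for $E>E_2$ and $E>E_3$.

We also need the monodromies. Matching data on edge $(ij)$ defines a map $K_{ij}$ from solutions at $\beta$ to solutions at $-\beta$, preserving the product. The matrices $M_i=K_{i-1,i}^{-1}K_{i,i+1}$ satisfy
$$M_1M_2M_3=1,\qquad M_is_i=e^{ip_i}s_i .\tag{3.4}$$
At $\beta=0$ they equal the identity. Their derivatives $Q_i=\partial_\beta M_i$ at $E=0$ and $E=-1$ are the left and right Noether charges, and
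$$Q_1+Q_2+Q_3=0,\qquad Q_is_i=\tfrac12q_i\,s_i .\tag{3.5}$$

### 3.3 Location of the zeros

For the rest of the derivation we take generic spins: the $E_i$ are distinct, $h_3\ne h_1+h_2$, and $p_1+p_2\ne\pi$ at $E_3$. The excluded cases follow by continuity. By the monotonicity stated in section 2.3, there are two possibilities.

- **Case I:** $p_1+p_2>\pi$ at $E_3$. Let $E_*$ be the unique root of $P_0=\pi$ in $(0,E_3)$, and put $\eta=(1,1,1)$.
- **Case II:** $p_1+p_2<\pi$ at $E_3$. Let $E_*$ be the unique root of $q_1+q_2=q_3$ in $(-1,E_3)$, and put $\eta=(1,1,-1)$.

*In case I, each $W_{ij}$ has exactly one zero, located at $E_*$. In case II, $W_{12}$ has exactly one zero, at $E_*$, and the other two have none.*

We show this in three steps.

(1) *Possible zeros with $E\ge-1$.* If $W_{ij}=0$, then $s_i\propto s_j$. By (3.4), this vector is an eigenvector of $M_k$ with eigenvalue $e^{-i(p_i+p_j)}$. If it is proportional to $s_k$, all three $W$'s vanish and $\sin P_0=0$. Otherwise only $W_{ij}$ vanishes and $\sin P_k=0$. We go through the ranges of $E$ in turn.

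- For $E_3<E\le E_2$, only $W_{12}$ could vanish. Both alternatives fail, since $p_3$ is complex while $p_1$ and $p_2$ are real.
- For $0<E\le E_3$, we have $0<p_1\le p_2\le p_3\le\pi$. This leaves only $P_0=\pi$ or $P_3=0$.
- For $-1<E<0$, the $p_i$ are imaginary with a common sign, which leaves only $q_1+q_2=q_3$.
- At $E=0$ and $E=-1$, the same argument applied to (3.5) again gives $q_1+q_2=q_3$.

So the only candidate is $E_*$, with the stated pattern of vanishing.

(2) *No zeros with $E<-1$.* The triples $(\bar h_1,\bar h_2,\bar h_3)$ obeying the strict triangle inequalities form a convex cone. On this cone $U_{ij}$ varies continuously in the supremum norm (Appendix A). By step (1), $-1$ is never an eigenvalue there. The number of eigenvalues below $-1$ is therefore constant. For equal and large spins $\sup|U_{ij}|<1$ (Appendix A), so this number is zero.

(3) *The candidate is realized.* Let $E\downarrow E_3$ in the image of (3.3) for leg 3. We obtain
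$$\frac{W_{31}W_{23}}{W_{12}}\bigg|_{E_3}=-2\cos\frac{p_1-p_2}{2}\;\lim\frac{\Lambda_3}{\sin p_3}<0,$$
where the limit is positive by (2.10). The left side is positive as $E\to-\infty$, so one of the $W$'s must vanish below $E_3$. This completes the argument.

### 3.4 Solution of the Riemann–Hilbert problem

Define, together with their cyclic images,
$$A_1=\frac{W_{12}W_{31}}{2\Lambda_1W_{23}},\qquad R_1=\frac{\sin P_0\sin P_2\sin P_3}{\sin P_1\sin^2p_1}.\tag{3.6}$$
Let the superscript $[j]$ denote the flip of leg $j$. Then (3.3) gives
$$A_1A_1^{[1]}=-\frac{\sin P_2\sin P_3}{\sin^2p_1},\qquad\frac{A_1^{[2]}}{A_1}=\frac{\sin P_1}{\sin P_3},\qquad\frac{A_1^{[3]}}{A_1}=\frac{\sin P_1}{\sin P_2}.\tag{3.7}$$
Hence $A_i^2/R_i$ is inverted by the flip of leg $i$ and unchanged by the other flips.

On the real axis, complex conjugation flips every leg with $E_j<E$. It follows that $|A_i|^2=|R_i|$ for $E>E_i$, and that $A_i^2/R_i$ is real for $E_3<E<E_i$. In the latter range it is negative. Indeed, it is continuous and nonzero, and at $E_3$ the function $A_i$ is real while $R_i=-\sin^2P_3/\sin^2p_i$.

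We remove the zero or pole at $E_*$ with the factor
$$B_i=\frac{\Lambda_i(E)-\Lambda_i(E_*)}{\Lambda_i(E)+\Lambda_i(E_*)},\qquad\log B_i=-\Lambda_i(E)\int_{E_*}^{E_i}\frac{dE'}{\Lambda_i(E')(E'-E)} .\tag{3.8}$$
The function $\Lambda_i^{-1}\log(A_i/B_i^{\eta_i})$ is analytic off $[E_3,\infty)$ and real below $E_3$. It is $O(1/E)$ at infinity and integrable at $E_i$. It is therefore the Cauchy integral of its imaginary part.

To write this imaginary part, use principal logarithms at $E+i0$ and set
$$\ell_1=\sum_{a=0,2,3}\log(1-e^{2iP_a})-\log(1-e^{2iP_1})-2\log(1-e^{2ip_1}),$$
and cyclically, so that $e^{\ell_i}=R_i$. For $E>E_i$ we have $2\log|A_i/B_i^{\eta_i}|={\rm Re}\,\ell_i$. For $E_3<E<E_i$ we have
$$2\arg(A_i/B_i)={\rm Im}\,\ell_i+\pi\,{\rm sgn}\,{\rm Re}P_3 .$$
To see the last equality, note that the two sides agree mod $2\pi$ and both vanish at $E_3$. Both are also continuous. The only logarithm that can cross its cut is the one containing $P_3$, at ${\rm Re}P_3=0$, and the sign term cancels its jump.

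Restoring (3.8), we arrive at
$$\log A_i(E)=\Lambda_i(E)\int_{E_*}^\infty\frac{\varrho_i(E')\,dE'}{E'-E},\tag{3.9}$$
where
$$\varrho_i=\begin{cases}-\eta_i/\Lambda_i,&E_*<E<E_3,\\[4pt] \dfrac1{2\pi}{\rm Im}\dfrac{\ell_i}{\Lambda_i}+\dfrac{\frac12{\rm sgn}\,{\rm Re}P_3-1}{\Lambda_i}\,\mathbf 1_{E<E_i},&E>E_3 .\end{cases}\tag{3.10}$$
By (2.11), $\varrho_i$ decays exponentially in $\sqrt E$.

## 4 Three point functions

### 4.1 Contribution of the vertex operators

We first recall the prescription of [5]. Translate the insertion point to the origin, and compare the leg with $V_L\mathbb X^{\rm ref}V_R$. Here $V_L$ is upper triangular and $V_R$ is lower triangular, with upper-left entries $a$ and $a'$. The wave function of a primary is
$$\Psi=a^{2h}\,a'^{\,2\bar h}\exp\Big(-2T\tau\int_0^Le^{-2u^{\rm ref}}d\sigma\Big).\tag{4.1}$$
The signs of the exponents are fixed by conformal covariance. This normalization gives a unit two point function.

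Special conformal transformations do not change the second row or the second column of $\mathbb X$, so these determine $a$ and $a'$. For the reference solution, let $s\sim e^{\Lambda\tau}$ and $\tilde s\sim e^{-\Lambda\tau}$. Comparing (2.2) and (2.5) on the edge shows that
$$\psi^L_2=\frac{\tilde s}{\sqrt{2\Lambda}}\bigg|_{E=0},\qquad\psi^R_2=-\frac{s}{\sqrt{2\Lambda}}\bigg|_{E=-1}.$$

The left sector thus involves the *growing* solution, which is not fixed by its asymptotics. It is fixed by the primary condition. The special conformal charges vanish precisely when $\psi_2^L$ and $\psi_2^R$ are eigenvectors of the Noether charges. At $E=0$ we must therefore take $\tilde s_i$ to be the second eigenvector of $Q_i$, normalized by $\langle s_i,\tilde s_i\rangle=2\Lambda_i$.

For insertion points $(x_i,\bar x_i)$, these conditions read
$$\psi^L_2-\bar x_i\psi^L_1=\frac{\tilde s_i}{a_i\sqrt{2\Lambda_i}},\qquad\psi^R_2-x_i\psi^R_1=-\frac{s_i}{a_i'\sqrt{2\Lambda_i}} .$$
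Taking products in pairs, we find up to signs
$$a_1^2=\tilde A_1\frac{\bar x_{23}}{\bar x_{12}\bar x_{31}},\qquad a_1'^{\,2}=A_1(-1)\frac{x_{23}}{x_{12}x_{31}},\qquad\tilde A_1=\frac{\langle\tilde s_1,\tilde s_2\rangle\langle\tilde s_3,\tilde s_1\rangle}{2\Lambda_1\langle\tilde s_2,\tilde s_3\rangle}.\tag{4.2}$$
The correlator therefore has the required dependence on the positions,
$$C\prod_{i<j}\bar x_{ij}^{-(h_i+h_j-h_k)}\,x_{ij}^{-(\bar h_i+\bar h_j-\bar h_k)} .$$

It remains to find $\tilde A_i$. Put $H=h_1+h_2+h_3$. By (3.5), ${\rm tr}\,Q_1Q_2=(h_3^2-h_1^2-h_2^2)/T^2$. Expanding this trace in the eigenvectors and using the Schouten identity gives
$$\frac{\langle s_1,s_2\rangle\langle\tilde s_1,\tilde s_2\rangle}{4\Lambda_1\Lambda_2}=\frac{H(H-2h_3)}{4h_1h_2}.$$
Hence $|\tilde A_iA_i(0)|=|R_i(0)|$. We also have $\sum_ih_i\log|R_i(0)|=F(h)$, where
$$F(h)=H\log H+\sum_i(H-2h_i)\log|H-2h_i|-\sum_i2h_i\log2h_i .\tag{4.3}$$

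Cut off the legs at $|\tau|=t$. The exponential in (4.1) subtracts from the area of $D$ the area of three reference strips of length $t$. Denote the limit of the difference by ${\rm Area}$. Since the worldsheet covers $D$ twice,
$$\log|C|=F(h)+\sum_i\Big(\bar h_i\log|A_i(-1)|-h_i\log|A_i(0)|\Big)-2T\,{\rm Area}.\tag{4.4}$$

### 4.2 Contribution of the area

Center $w$ at $o$, and define $\Theta=(\partial u)^2-\partial^2u$. Equation (2.1) gives $\bar\partial\Theta=\frac12\partial e^{-2u}$. The one-form
$$\Omega=w\,\Theta\,dw+\tfrac12w\,e^{-2u}d\bar w$$
is invariant under $w\to-w$, so it is globally defined. It satisfies $d\Omega=-ie^{-2u}d\tau\wedge d\sigma$. The area is thus $-{\rm Im}\oint\Omega$, and the boundary has three kinds of pieces.

- Near $o$ we have $\Theta\simeq7/(36w^2)$, and the total angle is $3\pi$. This contributes $7\pi/12$.
- On edge $(ij)$ we have $w=\tau-id_{ij}$, and $\Theta=U_{ij}+\frac12$ by (2.6). This contributes $d_{ij}\int_{-t}^t(U_{ij}+\frac12)\,d\tau$.
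- At the end of leg $i$ we have $\Theta=E_i+\frac12-\frac12e^{-2u}$, up to exponentially small terms. This contributes $t\int_0^{L_i}(e^{-2u}-E_i-\frac12)\,d\sigma$.

After the subtraction, all terms linear in $t$ cancel. By (3.1), $\sqrt{-E}\log A_1\to\frac12(I_{12}+I_{31}-I_{23})$ at large $|E|$. Combining this with (3.9), we obtain
$${\rm Area}=\frac{7\pi}{12}+\sum_{i<j}d_{ij}I_{ij}=\frac{7\pi}{12}+\sum_iL_i\int_{E_*}^\infty\varrho_i\,dE .\tag{4.5}$$

### 4.3 Final result

Insert (3.9) and (4.5) into (4.4). By (2.10), the coefficient of $\varrho_i$ is
$$-\frac{h_i\sqrt{E_i}}{E}+\frac{\bar h_i\sqrt{1+E_i}}{1+E}-2TL_i=-T\,z\,\Lambda_i\frac{dp_i}{dE},\qquad z=\frac{1+2E}{\sqrt{E(1+E)}} .$$
Up to a sign, $z$ is the Zhukovsky variable. Define $G$ by $dG=-\sum_i\varrho_i\Lambda_i\,dp_i$ and $G(E_*)=0$. Then
$$\log|C|=F(h)-\frac{7\pi T}{6}+T\int_{E_*}^\infty z\,dG .\tag{4.6}$$

The function $G$ is explicit. For $E_*\le E\le E_3$,
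$$G=2(P_0-\pi)\quad\text{(case I)},\qquad G=2P_3\quad\text{(case II)}.\tag{4.7}$$
For $E\ge E_3$, with all $p_i$ taken at $E+i0$,
$$G=\frac{7\pi}{12}+\Big({\rm Re}P_0-\frac{3\pi}2\Big)+2\min(0,{\rm Re}P_3)-\frac{{\rm Re}\,\mathcal L}{2\pi},\qquad
\mathcal L=\sum_{a=0}^3{\rm Li}_2(e^{2iP_a})-\sum_{i=1}^3{\rm Li}_2(e^{2ip_i}).\tag{4.8}$$
The derivative of (4.8) agrees with (3.10) because $d\mathcal L=-i\sum_i\ell_i\,dp_i$.

To match the value at $E_3$, use ${\rm Re}\,{\rm Li}_2(e^{2iP})=\frac{\pi^2}{6}-\pi P+P^2$ on $[0,\pi]$, together with $\sum P_a=\sum p_i$ and $\sum P_a^2=\sum p_i^2$. These give ${\rm Re}\,\mathcal L=\frac{\pi^2}6-2\pi(P_0-\pi)$ in case I and ${\rm Re}\,\mathcal L=\frac{\pi^2}6+2\pi P_3$ in case II, as required.

Thus $G(\infty)=7\pi/12$, the same number that arose independently from the cone point. Since $z(\infty)=2$, the constant in (4.6) cancels on integrating by parts. Our final result is
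$$\boxed{\;\log|C|=F(h)+\frac{\sqrt\lambda}{4\pi}\int_{E_*}^\infty\frac{G(E)\,dE}{[E(1+E)]^{3/2}}\;}\tag{4.9}$$
with $F$ given in (4.3), $G$ in (4.7) and (4.8), and the $p_i$ in (2.9).

The point $E_*$ is negative exactly when $h_3>h_1+h_2$. In that case the integrand below $E_3$ is the real function $(q_1+q_2-q_3)/[E(1+E)]$, and the integral is a principal value at $E=0$. The formula is continuous across $h_3=h_1+h_2$, where the zeros and poles of $R_i(0)$ cancel those of $A_i(0)$.

## 5 Long and short strings

Let $\mathcal J$ denote the integral term in (4.9). Section 3.4 used only the relations (3.7), the location of the zeros, and the behavior at the thresholds and at infinity. We can therefore evaluate (3.9) in a limit by exhibiting functions with these properties.

### 5.1 Long strings

Let $S_i/\sqrt\lambda\to\infty$ with fixed ratios, and write $\epsilon=E_3\to0$. Then $L_i=O(|\log\epsilon|)$. Equations (2.9) and (2.10) give $h_i\sqrt{E_i}/T=1+O(\epsilon\log\epsilon)$ and, for $E_*\le E\le1$,
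$$p_i=2\arcsin\sqrt{E/E_i}+O\big((\epsilon+|E|)\log\epsilon\big).$$
For $\epsilon\ll E\le1$, both $G-7\pi/12$ and $\partial G/\partial p_i$ are $O(\epsilon/E)$, and $G-7\pi/12=O(\epsilon)$ for $E\ge1$. Replacing $G$ by its limiting form $G_0$ therefore changes $\mathcal J/T$ only by $\sqrt\epsilon$ times powers of $\log\epsilon$. We also have
$$\frac12\int_E^\infty\Big([E'(1+E')]^{-3/2}-E'^{-3/2}\Big)dE'\to-2\qquad(E\to0).$$
It follows that
$$\mathcal J=T\int\frac{dG_0}{\sqrt E}-\frac{7\pi T}6+o(T)=-\sum_ih_i\log|A_i(0)|-\frac{7\sqrt\lambda}{12}+o(\sqrt\lambda).$$
In the last expression $A_i$ solves the limiting problem, and we used $\Lambda_i\,dp_i=dE/\sqrt E$.

The limiting problem is solved by
$$W_{12}=\Lambda_1+\Lambda_2-\sqrt{\frac{E_1E_2}{E_3}}=\frac{2\sqrt E\,\cos(P_0/2)\sin(P_3/2)}{\sin(p_1/2)\sin(p_2/2)}$$
and its cyclic images. The second form makes (3.3) and the pattern of zeros immediate. At $E=0$ we find $R_i/A_i=H/2h_i$, so
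$$\log|C|=H\log H-\sum_ih_i\log2h_i-\frac{7\sqrt\lambda}{12}+o(\sqrt\lambda).\tag{5.1}$$

This can be compared with three earlier results.

First, the Born approximation at large spin is $(S_1+S_2+S_3)!/\prod_i\sqrt{(2S_i)!}$, up to powers of the spins ([12], eq. (2.43)). This agrees with (5.1) at order $S$.

Second, eq. (23) of [13] proposes that the ratio to tree level is
$$\mathcal N\,\mathbb W(U_1,U_2,U_3)\prod_i\Big(\frac{S_il_i}{2l_jl_k}\Big)^{\gamma_i/2}.$$
Here the $l_i$ label the tensor structures, the $\gamma_i$ are the anomalous dimensions, and $\mathbb W$ is the null hexagon. In our kinematics the structures add with equal signs. The sum of their tree-level coefficients, eq. (4) of [13], peaks at $l_i=S_jS_k/\sum S$. At this point all $U_i=1$, and the product equals $\prod_i(\sum S/2S_i)^{\gamma_i/2}$.

This is exactly the effect of substituting $h_i=S_i+\gamma_i/2$ in (5.1). Our result thus confirms the spin dependence of the proposal at strong coupling in this configuration. It also fixes
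$$\log[\mathcal N\,\mathbb W(1,1,1)]\simeq-\frac{7\sqrt\lambda}{12}.$$

Third, the final formula of [5] tends in this limit to $-H\log2-7\sqrt\lambda/12$. The constant agrees with (5.1), but the term $\sum_ih_i\log(H/h_i)$, which is of order $S$, is absent. At large spin the thresholds and the bound state converge on $E=0$, where the left wave function is evaluated. The limit therefore cannot be taken before solving the linear problem.

### 5.2 Short strings

Let $S_i/\sqrt\lambda\to0$ with fixed ratios. Put
$$m_i=\sqrt{S_i/2},\qquad M=m_1+m_2+m_3,\qquad\mu_i=M-2m_i>0 .$$
To leading order $\Delta_i=\pi T/2E_i\propto m_i$ and $S_i=TL_i/8E_i^{3/2}$. Also $p_i=\pi(1-\nu_i)$, where $\nu_i=\sqrt{1-E/E_i}$. The function $G$ stays bounded, and $\Lambda_i\,dp_i\to L_i\,dE$. Dominated convergence and (3.9) then give
$$\mathcal J\simeq\frac T4\int\frac{dG}{E^2}=-\sum_iS_i\big(\log A_i+2E_i\,\partial_E\log A_i\big)\Big|_{E=0}.\tag{5.2}$$

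Set $n_0=\frac12\sum_i\nu_i$ and $n_k=n_0-\nu_k$. The limiting problem is solved by
$$A_1=e^{c_1\nu_1}B_1^{\eta_1}\,\frac{\Gamma(\nu_1)\Gamma(1+\nu_1)\Gamma(\frac12+n_1)}{\Gamma(\frac12+n_0)\Gamma(\frac12+n_2)\Gamma(\frac12+n_3)}$$
and its cyclic images. The reflection formula gives (3.7). By Stirling's formula, the constant $c_1$ can be chosen so that $A_1\to1$; it drops out of (5.2).

The Gamma functions add no zeros or poles, because ${\rm Re}\,n_k>-\frac12$. This follows from ${\rm Re}\,\nu_{1,2}\le\max(1,{\rm Re}\,\nu_3)$ and ${\rm Re}\,\nu_3\le{\rm Re}(\nu_1+\nu_2)$, the latter a consequence of (2.11).

The bound state is determined by $\sum_i\eta_i\nu_i=1$ and $1-\nu_i^2\propto m_i$. The solution is
$$\eta_i\nu_i(E_*)=\frac{m_i-y_i}{m_i+y_i},\qquad y_i=\frac{\mu_j\mu_k}{2\mu_i}.$$
Substituting in (5.2), we get
$$\mathcal J\simeq\sum_iS_i\Big[\log\frac{m_i}{y_i}+1-\frac M{2m_i}+\frac{m_i^2-y_i^2}{2m_iy_i}\Big].$$
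Now expand $F(h)=F(\Delta/2)+\frac12\sum_iS_i\log R_i(0)+o(S)$, and use $m_i^2=y_i(\mu_i+y_j+y_k)$. The result is
$$\log|C|=F(\Delta/2)+\frac{M^2}2-\sum_im_i^2+\sum_im_i^2\log\frac{M\mu_i}{\mu_j\mu_k}+o(S).\tag{5.3}$$

The first term is the coupling of three heavy particles joined by geodesics [17]. The remainder should be the flat space amplitude at the junction [18]. We check this independently.

Take $\alpha'=4$ and momenta $k_i=im_i\mathbf e_i$, where the coplanar unit vectors $\mathbf e_i$ satisfy $\sum_im_i\mathbf e_i=0$. The polarizations are $\varepsilon_i=(\mathbf n_i+i\mathbf n)/\sqrt2$. Here $\mathbf n$ is the normal to the plane and $\mathbf n_i=\mathbf n\times\mathbf e_i$.

To exponential accuracy, the closed string amplitude is the square of a chiral factor. With $N_i=S_i/2=m_i^2$, this factor is $\prod_i\sqrt{N_i!}$ times the coefficient of $\prod_it_i^{N_i}$ in
$$\exp\Big(\sqrt2\sum_it_i\,\varepsilon_i\cdot k_{i+1}+\sum_{i<j}t_it_j\,\varepsilon_i\cdot\varepsilon_j\Big).$$
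Elementary geometry gives
$$\sqrt2\,\varepsilon_i\cdot k_{i+1}=\frac{i\sqrt{M\mu_1\mu_2\mu_3}}{2m_i},\qquad\varepsilon_i\cdot\varepsilon_j=-\frac{M\mu_k}{4m_im_j}.$$
The substitution $t_i=-2im_i\mu_iY_i/\sqrt{M\mu_1\mu_2\mu_3}$ turns the exponent into $\sum_i\mu_iY_i+\sum_{i<j}Y_iY_j$.

All Taylor coefficients of the exponential are now positive, so the positive saddle dominates. It lies at $Y_i=y_i$, where the exponent equals $M^2/4$. Stirling's formula then gives precisely the last three terms of (5.3), for all ratios of the spins.

## 6 Discussions

We have constructed a three-pronged folded string for all sub-extremal spins, and evaluated its contribution to the structure constant in closed form. The zeros of the Wronskians were derived from the spectral theory on the folds. The bound state is essential in both limits, and for short strings its position encodes the saddle point of the flat space amplitude.

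The combination $\mathcal L$ in (4.8) is of the type found in [6,7]. What the present analysis adds is the saddle itself, the case of vanishing sphere charges, and a derivation of the contour and of the terms coming from $E_*$. We have not shown that (4.9) is a limit of the formula of [7], and such a comparison would be a useful test of the analyticity adopted there.

Several questions remain open. We computed only the modulus of $C$, and the dominance of the saddle at intermediate spin is supported by the two limits but not proved. Strings of opposite orientation are expected to require zeros of the Hopf differential on the folds, which Appendix A does not cover. For four or more operators the reduction (2.7) still applies on each edge. It may be possible to combine it with the $\chi$-systems of [19,9].

## Appendix A: Existence and regularity of the saddle

**Existence.** Fix $\delta\le\frac14\min d_{ij}$. Choose a smooth function $u_0$ on $D\setminus\{o\}$ that equals $-\log\sigma$ for $\sigma<\delta$, equals $\frac13\log r-r^{4/3}$ for $r<\delta$, and vanishes when $\sigma,r>2\delta$.

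In the first two regions $\nabla^2u_0$ equals $\sigma^{-2}$ and $-\frac{16}9r^{-2/3}$ respectively. Hence $u_0+K$ is a supersolution and $u_0-K$ a subsolution of (2.1), for a large constant $K$ depending only on $\delta$. In the coordinate $w^{2/3}$, the equation for $u-u_0$ has smooth coefficients at $o$. Monotone iteration on an exhaustion of $D$, with interior elliptic estimates [20], gives a solution with $|u-u_0|\le K$.

**Behavior at the edges.** Let $u$ be any solution with $u-u_0$ bounded. For $0<\sigma<\delta$, the function $\varphi$ defined by (2.6) obeys
$$\varphi_{\tau\tau}+\varphi_{\sigma\sigma}+\frac4\sigma\varphi_\sigma=\frac{e^{2\sigma^2\varphi}-1-2\sigma^2\varphi}{\sigma^4}-e^{-2\sigma^2\varphi}.\tag{A.1}$$
This shows that $-\log\sigma+N\sigma^2$ is a supersolution for $N\ge1$. The Liouville solution $\log(N/\sinh N\sigma)$ is a subsolution. For large $N$, these two functions bracket $u$ at $\sigma=\delta$.

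They also bracket it for $\sigma<\delta$. Let $v$ be $u$ minus the supersolution, or the subsolution minus $u$. It is bounded, and where it is positive it satisfies $\nabla^2v\ge cv$ with $c\ge\max(4,c_0\sigma^{-2})$ for some $c_0>0$. Choose $\gamma>0$ with $\gamma(\gamma+1)\le c_0$. Then $v-\epsilon(\sigma^{-\gamma}+\cosh\tau)$ cannot have a positive maximum for any $\epsilon>0$, so $v\le0$. Thus $\varphi$ is bounded.

Now regard $\sigma$ as the radius in $\mathbb R^5$. The left side of (A.1) is the Laplacian on $\mathbb R\times\mathbb R^5$, and the right side is an entire function of $\sigma^2$ and $\varphi$. The line $\sigma=0$ has codimension five and is removable for bounded solutions. Elliptic regularity therefore makes $\varphi$ smooth and even in $\sigma$, with bounds uniform in $\tau$.

**Decay and uniqueness.** In leg $i$, the difference $v=u-u_i^{\rm ref}$ is bounded and vanishes on the edges. It obeys $\nabla^2v=cv$ with $c\ge4$, so the maximum principle gives $|v|\le K'e^{-2|\tau|}$.

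The measure on $\mathbb R\times\mathbb R^5$ is $\sigma^4d\sigma\,d\tau$. Hence $\varphi-\varphi_i^{\rm ref}=v/\sigma^2$ has local $L^2$ norm $O(e^{-2|\tau|})$. It solves a linear equation with smooth bounded coefficients, so the same bound holds pointwise for it and its derivatives.

The difference of two solutions is smooth at $o$ and tends to zero at the edges and in the legs. It vanishes by the maximum principle.

**Dependence on the spins.** All constants above are locally uniform in the $d_{ij}$. Compactness and uniqueness imply that $\varphi$ depends continuously on the $d_{ij}$ on compact sets. Together with the uniform decay, this gives continuity of $U_{ij}$ in the supremum norm, and of the Jost solutions.

Finally, let all $d_{ij}=d\to\infty$ with $\delta$ fixed. The half-plane solution $\log\coth\sigma$ has $U=0$. The same comparison on $0<\sigma<d-1$ gives $|u-\log\coth\sigma|\le K'e^{-2(d-\sigma)}$, and therefore $\sup|U_{ij}|=O(e^{-2d})$.

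## Appendix B: Properties of the quasi-momentum

On the reference solution, put $\psi_\pm=\psi_1\pm i\psi_2$ and take $\psi\propto e^{\Lambda\tau}$. Then (2.4) gives
$$(2\Lambda-iu_\sigma)\psi_+=i(e^u-e^{-u-2\theta})\psi_-,\qquad2\partial_\sigma\psi_+=-(e^u+e^{-u-2\theta})\psi_- .$$
For ${\rm Re}\,\theta>-b$, the solution is
$$\psi_+\propto\sqrt{\sinh(u+\theta)}\,\exp\Big(i\Lambda\int_0^\sigma\coth(u+\theta)\,d\sigma\Big).$$
Write $\coth(u+\theta)=(\sinh2u-\sinh2\theta)/[2(\sinh^2u-E)]$ and substitute $\sinh^2u=E_b+y^2$. This yields
$$\Lambda\int_0^L\coth(u+\theta)\,d\sigma=\tfrac12(\pi-p),\tag{B.1}$$
with $p$ as in (2.9). The change of chart (2.8) multiplies $\psi_+$ by $i$. The total factor is $ie^{i(\pi-p)/2}=-e^{-ip/2}$, and the result extends to all $E$ by analyticity.

Next, differentiate (B.1) with respect to $\theta$, and use
$$\partial_\sigma\big[u_\sigma(\coth(u+\theta)-1)\big]=2e^{-2u}-2\cosh2\theta+2\sinh2\theta\coth(u+\theta)+\frac{4\Lambda^2}{\sinh^2(u+\theta)} .$$
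The boundary terms vanish, and we obtain $\Lambda\,dp/d\theta=\int_0^L(\cosh2\theta-e^{-2u})\,d\sigma$. With (2.3) this is the first formula of (2.10). Its behavior at $E=0$ and $E=-1$ gives the other two.

Finally, let $f(x)=[x(1+x)]^{-1/2}$. Then
$$L=\int_0^\infty f(E_b+y^2)\,dy,\qquad q=2\int_0^{\pi/2}f(E_b+\Lambda^2\tan^2\vartheta)\,d\vartheta .$$
The second formula shows that $p(E_b)=\pi$. Differentiating both with respect to $E_b$ gives $\partial q/\partial L=2/\Lambda$ at fixed $E$, so
$$q(E)=2\int_0^L\frac{dL'}{\sqrt{E_b(L')-E}} .\tag{B.2}$$
Thus $q$ increases with $L$.

The logarithmic $E$-derivative of the integrand in (B.2) increases with $L'$. For $L_i<L_j$, the ratio $q_j/q_i$ therefore increases strictly with $E$, starting from $L_j/L_i$ at $-\infty$.

Setting $E=0$ and $E=-1$ in (B.2) gives $dh/dL=T/\sinh b$ and $d\bar h/dL=T/\cosh b$. Hence $S$ and $\bar h$ increase with $L$, while $d\bar h/dS=e^b\sinh b$ decreases. So $\bar h(S)$ is strictly concave with $\bar h(0)=0$, and $S_3\le S_1+S_2$ implies (1.1).

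## References

1. S. S. Gubser, I. R. Klebanov and A. M. Polyakov, hep-th/0204051.
2. R. A. Janik and A. Wereszczynski, arXiv:1109.6262.
3. Y. Kazama and S. Komatsu, arXiv:1110.3949.
4. L. F. Alday and J. Maldacena, arXiv:0904.0663.
5. Y. Kazama and S. Komatsu, *Wave functions and correlation functions for GKP strings from integrability*, arXiv:1205.6060.
6. Y. Kazama and S. Komatsu, arXiv:1312.3727.
7. Y. Kazama, S. Komatsu and T. Nishimura, arXiv:1603.03164.
8. B. Basso and A. Georgoudis, arXiv:2504.07922.
9. B. Basso, E. Kaluç and D. Serban, arXiv:2605.03887.
10. S. Ekhammar, A. Georgoudis and N. Gromov, arXiv:2611.21843.
11. A. Georgoudis, arXiv:2611.38154.
12. V. Kazakov and E. Sobko, arXiv:1212.6563.
13. C. Bercini, V. Gonçalves, A. Homrich and P. Vieira, arXiv:2110.04364.
14. E. Musso and Á. Pámpano, arXiv:2311.11137.
15. R. A. Janik and P. Laskoś-Grabowski, arXiv:1311.2302.
16. A. Cohen and T. Kappeler, Indiana Univ. Math. J. 34 (1985) 127.
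17. T. Klose and T. McLoughlin, arXiv:1106.0495.
18. J. A. Minahan and R. Pereira, arXiv:1410.4746.
19. J. Caetano and J. Toledo, arXiv:1208.4548.
20. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer.
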